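# The rank of singular BV derivatives in metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lahti proved that a bounded injective BV map between Ahlfors $Q$-regular spaces has infinite distortion, in a modified sense, almost everywhere for its singular variation. We remove injectivity and boundedness and obtain the conclusion for the classical distortion. We then prove a rank theorem: on every PI space with doubling exponent $Q>1$, the Cantor part of a BV map has rank less than $Q$. Thus Alberti's rank-one theorem holds for the Cantor part when $Q\le2$. Finally, for every $Q>3$ it fails for a Hölder continuous map on a compact Ahlfors $Q$-regular PI space.

## 1. Introduction

### Known results

Alberti [1] proved that the singular part of the derivative of a map in $BV(\mathbb R^n;\mathbb R^k)$ has rank one. Other proofs are in [6, 16]. The theorem was extended to $\mathrm{RCD}(K,N)$ spaces by Antonelli, Brena and Pasqualetto [2]. It was extended to all Carnot groups by De Philippis, Gervani, Massaccesi and Vittone [5], after the partial result [8].

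For spaces without such structure, the best result I know is due to Lahti [14]. For $\Omega\subset X$ open and $f:\Omega\to Y$, put
$$L_f(x,r)=\sup_{d(y,x)\le r}d_Y(f(y),f(x)),\qquad l_f(x,r)=\inf_{d(y,x)\ge r}d_Y(f(y),f(x)),$$
where $y\in\Omega$. Put $H_f=L_f/l_f$, with $H_f=\infty$ if $l_f=0$.

**Theorem** ([14, Theorem 1.2]). *Let $X,Y$ be Ahlfors $Q$-regular, $1<Q<\infty$, with $X$ locally compact. If $f\in BV(\Omega;Y)$ is bounded and injective, then*
$$h_f'(x):=\liminf_{r\to0,\ d(y,x)<r}\frac{L_f(y,5r)}{l_f(y,r)}=\infty\qquad\text{for }\|Df\|^s\text{-a.e. }x.$$

Lahti left open whether injectivity is necessary. He also raised the question of formulating the rank-one theorem in metric measure spaces.

### New results

All metric spaces are separable. The class $D^{BV}\supset BV$ of [14] is recalled in Section 2.

**Theorem A.** *Let $1<Q<\infty$. Let $X$ be locally compact, with a doubling measure $\mu$ such that $\mu(B(x,r))\le Cr^Q$ for $r\le1$. Let $Y$ carry a Borel measure $\mu_Y$, finite on bounded sets, such that $\mu_Y(B(z,s))\ge cs^Q$ for $s\le1$. Let $f\in D^{BV}(\Omega;Y)$ be arbitrary. Then for $\|Df\|^s$-a.e. $x$ and every $0\le\theta<1$,*
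$$\lim_{r\to0}\ \inf_{d(y,x)\le\theta r}H_f(y,r)=\infty. \tag{1.1}$$

Since $l_f(y,r)\le l_f(y,5r)$, the case $\theta=1/5$ contains Lahti's theorem and answers his question on injectivity. The case $\theta=0$ gives the conclusion for the classical distortion $h_f(x)=\liminf_{r\to0}H_f(x,r)$.

For a non-injective map, infinite distortion need not reflect any degeneracy of the derivative. Our main results therefore concern the rank itself.

Write $\langle u\rangle_A$ for the mean of $u$ over $A$, and $\operatorname{lip}u(x)=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$. A *PI space* is a complete metric space with a doubling measure $\mu$ such that
$$\big\langle|u-\langle u\rangle_B|\big\rangle_B\le Cr\,\langle\operatorname{lip}u\rangle_{\kappa B}$$
for all Lipschitz $u$ and all balls $B$ of radius $r$. This is equivalent to the usual $(1,1)$-Poincaré inequality [12]. We call $Q$ a *doubling exponent* if
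$$\mu(B(x,R))\le C(R/r)^Q\mu(B(x,r))\qquad(x\in X,\ 0<r\le R).$$
An Ahlfors $Q$-regular space has doubling exponent $Q$.

On a PI space, $|Du|$ denotes Miranda's variation measure [17], obtained by relaxing $\int\operatorname{lip}u\,d\mu$ in $L^1_{\rm loc}$. For $f\in BV_{\rm loc}(\Omega;\mathbb R^k)$ put $\nu=\sum_i|Df_i|$. The densities
$$N_x(\xi)=\frac{d|D(\xi\cdot f)|}{d\nu}(x),\qquad \xi\in\mathbb Q^k,$$
extend for $\nu$-a.e. $x$ to a seminorm on $\mathbb R^k$. Define
$$\operatorname{rank}_xDf=k-\dim\ker N_x .$$
In Euclidean spaces and Carnot groups this is the usual rank of the polar matrix.

Let $L$ be the set of Lebesgue points of $f$, and let $\tilde f$ be the Lebesgue value. As in $\mathbb R^n$, the *Cantor part* $\nu^c$ is the restriction of the singular part $\nu^s$ to $L$. For continuous $f$ it is all of $\nu^s$.

**Theorem B.** *Let $X$ be a PI space with doubling exponent $Q>1$, and let $f\in BV_{\rm loc}(\Omega;\mathbb R^k)$. Then*
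$$\operatorname{rank}_xDf<Q\qquad\text{for }\nu^c\text{-a.e. }x.$$
*In particular, if $Q\le2$, the Cantor part has rank one.*

The last assertion covers Laakso spaces of dimension at most $2$ [13], and Ahlfors $2$-regular linearly locally contractible $2$-spheres [18].

The jump part has to be excluded. Glue three half-planes along their boundary lines, and let $f$ take three non-collinear constant values on them. The space is a $2$-regular PI space, and $Df$ has rank two on the common line.

**Theorem C.** *For every integer $m\ge2$ and every real $Q>2m-1$ there are a compact Ahlfors $Q$-regular PI space $(X,d,\mu)$, a probability measure $\Sigma\perp\mu$, and a map $f\in BV(X;\mathbb R^m)$, Hölder continuous with every exponent less than $1$, such that*
$$C^{-1}|\xi|\,\Sigma\le|D(\xi\cdot f)|^s\le C|\xi|\,\Sigma\qquad\text{for all }\xi\in\mathbb R^m. \tag{1.2}$$
*Thus the Cantor part is nonzero and has rank $m$ almost everywhere.*

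So the theorems of [2, 5] do not extend to PI spaces, even for continuous maps. The linear growth in $Q$ of the bound in Theorem B is also optimal. I do not decide the rank-one property for $2<Q\le3$.

**Sources of ideas.** Theorem A follows Lahti's scheme, with a covering argument adapted from Balogh, Koskela and Rogovin [3]. Theorem B uses Di Marino's duality [7] and the compactness argument of De Philippis and Rindler [6], applied here in the target. Theorem C uses classical Riesz products and Laakso's gluing [13]. Its underlying space comes from nonsmooth vector fields. Nonsmooth sub-Riemannian PI manifolds were constructed by Eriksson-Bique and Le Donne [9], whose results we do not use.

## 2. Proof of Theorem A

We recall the definitions from [14, 15]. A curve family is AM-null if there are sequences of Borel functions $\rho_i\ge0$, with $\liminf_i\int\rho_i\,d\mu$ arbitrarily small, such that $\liminf_i\int_\gamma\rho_i\,ds\ge1$ on the family.

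We have $f\in D^{BV}(\Omega;Y)$ if there is an $L^1$-bounded sequence $h_i\ge0$ such that, for AM-a.e. curve $\gamma$ in $\Omega$,
$$d_Y(f(\gamma(t_1)),f(\gamma(t_2)))\le\liminf_i\int_{\gamma|[t_1,t_2]}h_i\,ds \tag{2.1}$$
for all $t_1<t_2$ in a set of times of full measure. The infimum of $\liminf_i\int h_i\,d\mu$ is $\|Df\|(\Omega)$. Applied to open subsets, this defines a finite Borel regular measure $\|Df\|$.

By monotonicity it suffices to treat a fixed $\theta$. If the lower limit in (1.1) is finite at $x$, then $f$ is bounded near $x$. Fix $z_0\in Y$ and $M\ge1$. Let $E$ be a $\mu$-null set of points at which this lower limit is less than $M$, and which have a neighbourhood mapped into $B(z_0,M)$. It suffices to prove $\|Df\|(E)=0$.

**Step 1: a covering.** Let $0<\varepsilon<1/2$, and take an open set $U$ with $E\subset U\subset\Omega$ and $\mu(U)<\varepsilon$. For each $x\in E$ choose $B_x=B(y_x,r_x)$ with
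$$r_x<\varepsilon,\quad d(x,y_x)\le\theta r_x,\quad 2B_x\subset U,\quad f(2B_x)\subset B(z_0,M),\quad H_f(y_x,r_x)<M.$$
Say that $x$ has generation $k$ if $2^{-k-1}<r_x\le2^{-k}$. For $k=1,2,\dots$, select a maximal $(1-\theta)2^{-k-1}$-separated set among the points of generation $k$ not covered by the balls selected earlier.

Denote the selected data by $x_j$, $B_j=B(y_j,r_j)$, $L_j=L_f(y_j,r_j)$ and $l_j=l_f(y_j,r_j)$. The balls $B_j$ cover $E$. The balls $B(x_j,(1-\theta)r_j/4)\subset U$ are disjoint, so
$$\sum_j\mu(2B_j)\le C\varepsilon .$$

Consider $i\ne j$ with $r_i\le r_j$, and put $\delta=d_Y(f(y_i),f(y_j))$.

- If $d(y_i,y_j)\ge r_j$, then $l_i,l_j\le\delta$.
- If $r_i\le r_j/2$, then $x_i$ has a later generation, so $x_i\notin B_j$ and $d(y_i,y_j)\ge r_i$. Hence $l_i\le\delta$ and $l_j\le d_Y(f(x_i),f(y_j))\le L_i+\delta\le(M+1)\delta$.

In the remaining pairs the radii are comparable and the centres are within distance $r_j$. By doubling and separation, each index belongs to boundedly many such pairs.

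Therefore the balls $B\big(f(y_j),L_j/(2M(M+1))\big)$ have bounded overlap. They have radius at most $1$ and lie in $B(z_0,M+1)$. Thus $\sum_jL_j^Q\le C$, independently of $\varepsilon$.

Put $g=\sum_j2L_jr_j^{-1}\mathbf 1_{2B_j}$. Since $\mu(2B_j)^{1/Q}\le Cr_j$, Hölder's inequality gives
$$\int g\,d\mu\le C\sum_jL_j\,\mu(2B_j)^{1-1/Q}\le C\varepsilon^{1-1/Q}.$$
For every curve $\gamma$ of diameter greater than $4\varepsilon$,
$$\sum_{B_j\cap\gamma\ne\emptyset}\operatorname{diam}f(B_j)\le\int_\gamma g\,ds. \tag{2.2}$$

**Step 2: the variation vanishes.** Apply Step 1 with $\varepsilon_n\to0$ so fast that $\sum_ng_n\in L^1$. The Borel set $G=\bigcap_n\bigcup_jB_{n,j}$ contains $E$. By regularity it suffices to show $\|Df\|(F)=0$ for each $F\subset G$ that is closed in $\Omega$.

Given $\delta>0$, take an open set $W$ with $F\subset W\subset\Omega$ and $\|Df\|(W\setminus F)<\delta$. Take a sequence $h_i$ satisfying (2.1) in $W\setminus F$ with $\int h_i\,d\mu<\delta$, and extend it by zero.

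For AM-a.e. nonconstant curve $\gamma$ in $W$, we have $\int_\gamma g_n\,ds\to0$, and no subcurve in $W\setminus F$ is exceptional for (2.1). So there is a set $A$ of times of full measure such that (2.1) holds for pairs in $A$ between which $\gamma$ avoids $F$.

Fix any $t_1<t_2$ in $A$. The components of $[t_1,t_2]\setminus\gamma^{-1}(F)$ and the sets $[t_1,t_2]\cap\gamma^{-1}(B_{n,j})$ form a relatively open cover of $[t_1,t_2]$. By connectedness, a finite chain of distinct members joins $t_1$ to $t_2$. Choose a point of $A$ in each consecutive intersection. For large $n$, the triangle inequality and (2.2) give
$$d_Y(f(\gamma(t_1)),f(\gamma(t_2)))\le\int_\gamma g_n\,ds+\liminf_i\int_{\gamma|[t_1,t_2]}h_i\,ds.$$
Letting $n\to\infty$ shows that (2.1) holds in $W$. Hence $\|Df\|(F)\le\|Df\|(W)\le\delta$. ∎

## 3. Proof of Theorem B

### 3.1. Tools

We use the $5r$-covering lemma, differentiation with respect to a doubling measure, and Lipschitz partitions of unity [11]. By [10] and approximation, after enlarging $\kappa$ there is $p>1$ such that
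$$\big\langle|u-\langle u\rangle_B|^p\big\rangle_B^{1/p}\le Cr\,\frac{|Du|(\kappa B)}{\mu(\kappa B)}\qquad(u\in BV_{\rm loc}(X)). \tag{3.1}$$

By a *derivation* we mean a linear map $w:\operatorname{Lip}_c(X)\to L^\infty(\mu)$ with three properties:

- it satisfies the Leibniz rule;
- $|w(v)|\le\|w\|\operatorname{lip}v$ a.e., for a constant $\|w\|$;
- $\int w(v)\,d\mu=-\int v\operatorname{div}w\,d\mu$ for some $\operatorname{div}w\in L^\infty$.

We use Di Marino's formula [7]:
$$|Du|(X)=\sup\Big\{-\int u\operatorname{div}w\,d\mu:\ \|w\|\le1\Big\}\qquad(u\in BV(X)). \tag{3.2}$$
In a PI space it has a short proof. The lower semicontinuous seminorm $|Du|(X)$ on $L^1$ is the supremum of the functionals $\int uh\,d\mu$, $h\in L^\infty$, that it dominates. Cheeger's differential [4] is linear, satisfies the Leibniz rule, and has $|dv|=\operatorname{lip}v$ a.e. Hahn–Banach represents each such functional on $\operatorname{Lip}_c$ as $\int\langle w,dv\rangle\,d\mu$ with $|w|\le1$. The reverse inequality follows by approximation.

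Let $u\in BV(X)$ have compact support. Approximate it by $u_j\in\operatorname{Lip}_c$ with $(\operatorname{lip}u_j)\mu\rightharpoonup|Du|$. This gives a measure $D_wu$ with
$$\int\varphi\,dD_wu=-\int u\,\big(w(\varphi)+\varphi\operatorname{div}w\big)\,d\mu\quad(\varphi\in\operatorname{Lip}_c),\qquad |D_wu|\le\|w\|\,|Du|. \tag{3.3}$$
Adding a constant to $u$ does not affect (3.3). For compactly supported $f\in BV(X;\mathbb R^m)$, put $\tau_w=dD_wf/d\nu\in L^\infty(\nu;\mathbb R^m)$.

**Lemma 3.1.** *Let $\psi\in C^1(\mathbb R^m)$ have bounded gradient. Then $|D(\psi\circ f)|\le C\|\nabla\psi\|_\infty\nu$ on $X$. On $L$,*
$$|D(\psi\circ f)|\le C|\nabla\psi(\tilde f)|\,\nu,\qquad D_w(\psi\circ f)=\nabla\psi(\tilde f)\cdot\tau_w\,\nu .$$

*Proof.* Let $f_s=\sum_j\langle f\rangle_{B(z_j,s)}\varphi_j$. Here $\{z_j\}$ is a maximal $s$-separated set, and $\{\varphi_j\}$ is a $C/s$-Lipschitz partition of unity subordinate to $\{B(z_j,2s)\}$. Then $f_s\to f$ in $L^1$, and (3.1) gives
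$$\operatorname{lip}f_s(y)\le C\,\frac{\nu(B(y,Cs))}{\mu(B(y,s))}.$$
For $x\in L$ we have $\sup_{B(x,Cs)}|f_s-\tilde f(x)|\to0$. For $0\le\varphi\in C_c(X)$, lower semicontinuity and Fubini's theorem give
$$\int\varphi\,d|D(\psi\circ f)|\le C\liminf_{s\to0}\int\sup_{B(x,Cs)}\big(\varphi\,|\nabla\psi(f_s)|\big)\,d\nu(x).$$
The right side is at most
$$C\int_L\varphi|\nabla\psi(\tilde f)|\,d\nu+C\|\nabla\psi\|_\infty\int_{X\setminus L}\varphi\,d\nu.$$
This proves both inequalities. Apply them to $\psi(z)-\xi\cdot z$ with $\xi\in\mathbb Q^m$. For $\nu$-a.e. $x\in L$ and all such $\xi$,
$$\Big|\frac{dD_w(\psi\circ f)}{d\nu}(x)-\xi\cdot\tau_w(x)\Big|\le C\|w\|\,|\nabla\psi(\tilde f(x))-\xi|.$$
Let $\xi\to\nabla\psi(\tilde f(x))$. ∎

The next lemma is a form of the compactness argument in [6].

**Lemma 3.2.** *Let $m\ge2$, and let $\varrho_n\ge0$ be measures on $\mathbb R^m$ with bounded masses. Suppose that $\varepsilon_n\to0$ and*
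$$\Big|\int\partial_i\psi\,d\varrho_n\Big|\le C\|\psi\|_\infty+\varepsilon_n\|\nabla\psi\|_\infty\qquad(\psi\in C_c^1,\ 1\le i\le m).$$
*Then a subsequence converges, in total variation on bounded sets, to $g\,dz$ for some $g\in L^{m/(m-1)}(\mathbb R^m)$.*

*Proof.* Pass to a weak* limit. Its derivatives are finite measures, so it is $g\,dz$ with $0\le g\in BV(\mathbb R^m)\subset L^{m/(m-1)}$. By Hahn–Banach,
$$\partial_i\varrho_n=\sigma_{n,i}+\sum_j\partial_jR_{n,ij},$$
where the measures $\sigma_{n,i}$ have bounded mass and the masses of the $R_{n,ij}$ tend to zero. Total variation on open sets is lower semicontinuous. Hence, mollifying at sufficiently small scales, we may assume that all these measures are smooth functions.

Write $\varrho_n=g_n+e_n$, where
$$g_n=(1-\Delta)^{-1}\Big(\varrho_n-\sum_i\partial_i\sigma_{n,i}\Big),\qquad e_n=-\sum_{i,j}\partial_i\partial_j(1-\Delta)^{-1}R_{n,ij}.$$
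The kernel of $(1-\Delta)^{-1}$ is in $W^{1,1}$, so $(g_n)$ is precompact in $L^1_{\rm loc}$. We have $e_n\to0$ in distributions. We also have $e_n\to0$ in measure, by the weak $(1,1)$ bound for Mikhlin multipliers.

Thus $\varrho_n\to g$ locally in measure. Since $0\le(g-\varrho_n)_+\le g$, for $0\le\eta\in C_c$ we get
$$\int\eta|\varrho_n-g|=\int\eta(\varrho_n-g)+2\int\eta(g-\varrho_n)_+\to0.\qquad∎$$

### 3.2. The proof

Suppose that Theorem B fails, and put $m=\lceil Q\rceil\ge2$. Multiply by a cutoff and select $m$ components. We obtain a compactly supported $f\in BV(X;\mathbb R^m)$ and a Borel set $E\subset L$ such that $\mu(E)=0<\nu(E)$ and $N_x$ is a norm for $x\in E$.

**Step 1: independent derivations.** If $\|w\|\le1$ and $\xi\in\mathbb Q^m$, then $\xi\cdot\tau_w(x)\le N_x(\xi)$ a.e. Along a maximizing sequence in (3.2) for $\xi\cdot f$, the difference tends to zero in $L^1(\nu)$. So there is a countable family of derivations with $N_x(\xi)=\sup_w\xi\cdot\tau_w(x)$ for a.e. $x$ and all $\xi$. In particular, the vectors $\tau_w(x)$ span $\mathbb R^m$ at a.e. $x\in E$.

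Choose $w_1,\dots,w_m$ such that the matrix $\tau=(\tau_{w_1},\dots,\tau_{w_m})$ is invertible on a subset of $E$ of positive measure. The essential range of $\tau|_E$ then contains an invertible matrix. After taking linear combinations of the $w_i$, we may assume it is the identity $I$. Thus $E_n=E\cap\{|\tau-I|<1/n\}$ has positive $\nu$-measure for every $n$.

**Step 2: good balls.** Put $\Lambda=6\kappa$ and $K=(5\Lambda)^{Q+1}$. At $\nu$-a.e. $x$ there are arbitrarily small balls $B=B(x,r)$ with $\nu(5\Lambda B)\le K\nu(B)$. Indeed, at any other point $\nu(B(x,r))=O(r^{Q+1})=o(\mu(B(x,r)))$. Such points form a $\nu$-null set by the covering lemma.

Take a compact $F\subset E_n$ with $\nu(F)>0$, and an open $U\supset F$ with $\nu(U\setminus F)<\nu(F)/(nK)$. The covering lemma gives balls $B_j$ as above, of radius less than $1$, such that the $\Lambda B_j\subset U$ are disjoint and $\nu(F)\le K\sum_j\nu(B_j)$. One of them, say $B$ with radius $r$, satisfies $\nu(\Lambda B\setminus F)<\nu(B)/n$.

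Replace $d,\mu,w_i,f$ by
$$\frac dr,\qquad\frac\mu{\mu(B)},\qquad rw_i,\qquad\frac{\mu(B)}{r\,\nu(B)}\big(f-\langle f\rangle_{2B}\big).$$
This preserves $\tau$ and the structural constants. The norms and divergences of the $w_i$ remain bounded. We suppress $n$ from the notation for these objects. Now $B$ has radius $1$, and
$$\mu(B)=\nu(B)=1,\qquad\nu(\Lambda B)\le K,\qquad\nu(\Lambda B\setminus E)+\int_{\Lambda B}|\tau-I|\,d\nu\le\varepsilon_n\to0. \tag{3.4}$$
Also $\|f\|_{L^p(2B)}\le C$ by (3.1). Constants below do not depend on $n$.

**Step 3: the image measures converge strongly.** Take a Lipschitz cutoff $\varphi$ equal to $1$ on $5\kappa B$ and vanishing outside $\Lambda B$. Put $\varrho_n=\tilde f_\#(\varphi\,\nu|_L)$. For $\psi\in C^1_c(\mathbb R^m)$, Lemma 3.1 and (3.4) give
$$\int\partial_i\psi\,d\varrho_n=\int\varphi\,dD_{w_i}(\psi\circ f)+O(\varepsilon_n\|\nabla\psi\|_\infty).$$
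By (3.3), the integral on the right is $O(\|\psi\|_\infty)$. By Lemma 3.2 we may assume that $\varrho_n\to g\,dz$ in total variation on bounded sets, with $g\in L^{m/(m-1)}$.

**Step 4: large oscillation at scale one, small slope at small scales.** Apply (3.3) to $w_1$ and $f_1-z_1$, with a cutoff between $B$ and $2B$. By (3.4), for large $n$,
$$\int_{2B}|f-z|\,d\mu\ge c\qquad\text{for all }z\in\mathbb R^m. \tag{3.5}$$
Let $G$ be the set of $y\in B\cap L$ such that
$$|\tilde f(y)|\le R,\qquad\limsup_{s\to0}\frac{\nu(B(y,s))}{\mu(B(y,s))}\le\sqrt{\varepsilon_n}.$$
Since $\mu(E)=0$, the absolutely continuous part of $\nu$ has mass at most $\varepsilon_n$ in $B$. Chebyshev's inequality gives $\mu(G)\ge1/2$ for a fixed large $R$ and all large $n$.

By (3.5), the $L^p$ bound and Hölder's inequality, there is $\eta\in(0,1)$ such that
$$\mu\big(2B\cap\{|f-\tilde f(y)|>\eta\}\big)\ge\eta\qquad(y\in G). \tag{3.6}$$
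On the other hand, summing (3.1) over dyadic balls gives
$$\limsup_{s\to0}s^{-1}\big\langle|f-\tilde f(y)|\big\rangle_{B(y,s)}\le C\sqrt{\varepsilon_n}\qquad(y\in G). \tag{3.7}$$

**Step 5: a stopping argument.** Fix $0<t<\eta/4$. Constants are also independent of $t$. For $y\in G$, let $P(s)$ be the proportion of $B(y,s)$ on which $|f-\tilde f(y)|>ts$.

By (3.6), $P(4)\ge\eta'$ for a constant $\eta'\in(0,1/2]$. By (3.7), once $n$ is large in terms of $t$, we have $P(s)<\eta'$ for all small $s$. So there is a dyadic $s=s_y\le4$ with
$$P(s)\ge\eta'>P(s/2).$$

Let $\Delta_y=B(\tilde f(y),ts)\subset\mathbb R^m$. Choose $\psi\in C_c^1(\Delta_y)$ with $|\nabla\psi|\le C$ and $\psi=ts$ on the closed concentric ball of half the radius. Then $\psi\circ f=ts$ on at least half of $B(y,s/2)$. Also $\psi\circ f=0$ on a proportion at least $\eta'$ of $B(y,s)$. By (3.1) and Lemma 3.1,
$$t\,\mu(B(y,\kappa s))\le C\,\nu\Big(B(y,\kappa s)\cap\big(\tilde f^{-1}(\Delta_y)\cup(X\setminus L)\big)\Big). \tag{3.8}$$

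Select disjoint balls $B(y_j,\kappa s_j)\subset5\kappa B$ whose fivefold enlargements cover $G$. Their total measure lies between two positive constants. Put $A=\bigcup_j\Delta_{y_j}\subset B(0,R+1)$. Since $m\ge Q$, we have $s_j^m\le Cs_j^Q\le C\mu(B(y_j,s_j))$. Therefore $|A|\le Ct^m$. Summing (3.8) gives
$$ct\le\varrho_n(A)+\varepsilon_n.$$
Let $n\to\infty$. Step 3 and Hölder's inequality yield
$$ct\le\sup_{|A|\le Ct^m}\int_Ag\,dz\le Ct\sup_{|A|\le Ct^m}\|g\|_{L^{m/(m-1)}(A)}.$$
The last supremum tends to zero as $t\to0$. This contradiction proves Theorem B. ∎

## 4. A family of PI metrics on the torus

We prove Theorem C in three stages. This section constructs PI metrics depending on a sequence of freely chosen phases. Section 5 chooses the phases and the map. Section 6 makes the space Ahlfors regular.

Let $\mathbb T=\mathbb R/\mathbb Z$. For a continuous function $h(t,x,y)$ on $\mathbb T^3$, put
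$$[h]=\sup_{|t_1-t_0|\le1}\Big\|\int_{t_0}^{t_1}h(t,\cdot,\cdot)\,dt\Big\|_{C^1(\mathbb T^2)}\in[0,\infty].$$
Put $\lambda_0=1$. For $l\ge1$, consider real phases $\Phi_l\in C^\infty(\mathbb T^3)$, frequencies $\lambda_l\in2\pi\mathbb N$, and $c_l=\cos(\lambda_lt+\Phi_l)$. We require
$$\lambda_l\ge4^l\lambda_{l-1}+\|\nabla\Phi_l\|_\infty,\qquad[c_l]+[2c_l^2-1]+\sum_{j<l}[c_jc_l]\le\lambda_{l-1}^{-5}. \tag{4.1}$$
For smooth $A$ and $\Phi$, integration by parts gives $[A\cos(\lambda t+\Phi)]=O(1/\lambda)$. So, given the earlier data and *any* $\Phi_l$, condition (4.1) holds for all large $\lambda_l$.

Define
$$b=\sum_{l\ge1}2^{-l}c_l,\qquad\omega(r)=2^{-l}\quad\text{for }\lambda_{l+1}^{-1}<r\le\lambda_l^{-1},$$
and $\omega(r)=1$ for $r>1$. Then $|b|\le1$ and $[b]\le1$. The function $\omega$ is nondecreasing, $\omega(2r)\le2\omega(r)$, and $\omega(0+)=0$. Splitting the series at the index corresponding to $|p-q|$ gives
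$$|b(p)-b(q)|\le C\omega(|p-q|). \tag{4.2}$$

Let $n=m-1$ and $M=\mathbb T^{2n+1}$, with Lebesgue measure $\mu$. Use coordinates $(t,z)$, where $z=(x_1,y_1,\dots,x_n,y_n)$. Put
$$b_i=b(t,x_i,y_i),\qquad V_0=\partial_t,\qquad V_i=\partial_{x_i}+b_i\partial_{y_i},\qquad\nabla_Hu=(V_0u,\dots,V_nu),$$
$$d(p,q)=\sup\{|u(p)-u(q)|:\ u\in C^\infty(M),\ |\nabla_Hu|\le1\}.$$

**Proposition 4.1.** *The function $d$ is a metric inducing the usual topology. The space $(M,d,\mu)$ is a PI space, with $\mu(B(p,r))\asymp r^{2n+1}\omega(r)^n$ for $r\le1$. Moreover:*

*(a) $\operatorname{lip}u\le C|\nabla_Hu|$ for smooth $u$.*

*(b) Every $d$-Lipschitz $u$ is a uniform limit of smooth functions $u_s$ such that $|\nabla_Hu_s|$ is uniformly bounded and $\limsup_{s\to0}|\nabla_Hu_s|\le C\operatorname{lip}u$ pointwise.*

*Proof.* All radii in this proof are smaller than a fixed constant. This suffices: in a compact connected doubling space, the Poincaré inequality for large balls follows by chaining a finite cover by small balls.

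**Step 1: boxes.** Let $P(p,r)$ be the image of $(-1,1)^{2n+1}$ under the affine map $\Theta_{p,r}$ given by
$$t=t(p)+r\hat t,\qquad x_i=x_i(p)+r\hat x_i,\qquad y_i=y_i(p)+rb_i(p)\hat x_i+r\omega(r)\hat y_i.$$
Its measure is $(2r)^{2n+1}\omega(r)^n$. By (4.2), $|b_i-b_i(p)|\le C\omega(r)$ on $P(p,r)$. Consequently
$$q\in P(p,r)\quad\Longrightarrow\quad P(q,r)\subset P(p,Cr)\ \text{ and }\ p\in P(q,Cr). \tag{4.3}$$

Fix $P=P(p,r)=I\times R$, where $I=(t_0,t_1)$. Write $\omega=\omega(r)$, and let a bar denote the mean in $t$ over $I$.

**Step 2: a function correlated with $b$.** We claim that there is a continuous $\chi(t,x,y)$ with
$$|\chi|\le C/\omega,\qquad\bar\chi=0,\qquad\overline{\chi b}=1,\qquad[\chi]+[\chi b-1]\le r. \tag{4.4}$$
Choose $l$ with $\omega=2^{2-l}$, so that $r>1/\lambda_{l-1}$. Put $\chi_0=2^{l+1}c_l$. Then
$$\chi_0b-1=(2c_l^2-1)+2^{l+1}\sum_{j\ne l}2^{-j}c_jc_l.$$
Hence (4.1) gives $[\chi_0]+[\chi_0b-1]\le2^{l+2}\lambda_{l-1}^{-5}\le8r^4$.

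Put $\chi_1=\chi_0-\bar\chi_0$. Since $\|\bar\chi_0\|_{C^1}\le4r^3$ and $[b]\le1$, we have $[\chi_1]+[\chi_1b-1]=O(r^3)$. So $J=\overline{\chi_1b}$ satisfies $\|J-1\|_{C^1}=O(r^2)$. The function $\chi=\chi_1/J$ satisfies (4.4).

**Step 3: weak control of all derivatives.** For smooth $u$ and $\rho\in C_c^1((-1,1)^{2n})$, we claim that
$$\Big|\int_{(-1,1)^{2n+1}}\rho(\hat z)\,\nabla_{\hat z}(u\circ\Theta_{p,r})\Big|\le C\|\rho\|_{C^1}\,r\,\langle|\nabla_Hu|\rangle_P. \tag{4.5}$$
Normalize $\|\rho\|_{C^1}=1$ and regard $\rho$ as an element of $C_c^1(R)$. Then
$$|\rho|\le C,\qquad|\nabla_z\rho|\le C/(r\omega). \tag{4.6}$$
If a $C^1$ function $k(t,z)$ vanishes for $t\in\partial I$ and has compact support in $z\in R$, then
$$\int_P\partial_tk\ \nabla_zu=\int_P\nabla_zk\ \partial_tu, \tag{4.7}$$
because both sides equal $-\int_Pk\,\partial_t\nabla_zu$.

Evaluate $\chi$ at $(t,x_i,y_i)$, and put $\alpha=\int_{t_0}^t\chi$ and $\beta=\int_{t_0}^t(\chi b_i-1)$. By (4.4), these functions vanish on $\partial I$ and have $C^1$ norm in $z$ at most $r$. We have
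$$\partial_{y_i}u=\chi V_iu-\partial_t\alpha\ \partial_{x_i}u-\partial_t\beta\ \partial_{y_i}u.$$
Multiply by $\rho$ and apply (4.7) to $\rho\alpha$ and $\rho\beta$. For every $\rho\in C^1_c(R)$ satisfying (4.6), this gives
$$\Big|\int_P\rho\,\partial_{y_i}u\Big|\le\frac C\omega\int_P|\nabla_Hu|. \tag{4.8}$$
This proves (4.5) for $\partial_{\hat y_i}=r\omega\,\partial_{y_i}$. For the other derivatives, write
$$r^{-1}\partial_{\hat x_i}=V_i-(\bar b_i-b_i(p))\,\partial_{y_i}-(b_i-\bar b_i)\,\partial_{y_i}.$$
Since $[b]\le1$, we have $|\nabla_z\bar b_i|\le1/r$. So $\rho\,(\bar b_i-b_i(p))/\omega$ satisfies (4.6), and (4.8) handles the second term. For the third term, use (4.7) with $k=\rho\int_{t_0}^t(b_i-\bar b_i)$. This primitive is $O(r\omega)$ on $P$ and has bounded $z$-gradient, so $|\nabla_zk|\le C$. This proves (4.5).

**Step 4: the Poincaré inequality for smooth functions.** Fix a probability density $\rho_0\in C_c^\infty((-1,1)^{2n})$. Put
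$$A_ru(p)=\frac12\int_{(-1,1)^{2n+1}}\rho_0(\hat z)\,u\circ\Theta_{p,r}.$$
If $P(q,r')\subset P(p,r)$ and $r'\asymp r$, then
$$|A_{r'}u(q)-A_ru(p)|\le Cr\langle|\nabla_Hu|\rangle_{P(p,r)}. \tag{4.9}$$
Indeed, replacing the $t$-interval in $A_{r'}u(q)$ by $I$ costs at most $Cr\langle|\partial_tu|\rangle_P$. The remaining difference is $\frac12\int(\rho_1-\rho_0)\,u\circ\Theta_{p,r}$. Here $\rho_1$ is a probability density, compactly supported in the cube, whose $C^1$ norm is bounded by (4.2). Since $\rho_1-\rho_0$ has integral zero, integration in one variable at a time writes it as the divergence of a $C_c^1$ field on the cube with bounded norm. Now (4.5) gives (4.9).

Since $A_su(q)\to u(q)$ as $s\to0$, (4.3) and (4.9) give, for $q\in P(p,r)$,
$$|u(q)-A_{Cr}u(p)|\le Cr\langle|\nabla_Hu|\rangle_{P(p,Cr)}+C\sum_{j\ge0}2^{-j}r\,\langle|\nabla_Hu|\rangle_{P(q,2^{-j}r)}. \tag{4.10}$$
Average in $q$, using Fubini's theorem and (4.3). We obtain
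$$\big\langle|u-\langle u\rangle_P|\big\rangle_P\le Cr\langle|\nabla_Hu|\rangle_{P(p,Cr)}. \tag{4.11}$$

**Step 5: the metric.** By (4.10), $P(p,r)\subset B(p,Cr)$. Take a nonnegative $\zeta\in C_c^\infty((-1,1)^{2n+1})$ equal to $1$ on $[-\frac12,\frac12]^{2n+1}$. By (4.2), the function $\zeta_{p,r}=\zeta\circ\Theta_{p,r}^{-1}$ satisfies $|\nabla_H\zeta_{p,r}|\le C/r$. Hence $B(p,cr)\subset P(p,r)$. This proves the assertions about topology and volume.

For smooth $u$ and $q\in P(p,r)$, Taylor's formula gives $|u(q)-u(p)|\le Cr|\nabla_Hu(p)|+o(r)$. This proves (a).

For (b), take a maximal $c's$-separated set $\{p_j\}$, where $B(p_j,c's)\subset P(p_j,s/2)$. Put
$$u_s=\frac{\sum_ju(p_j)\,\zeta_{p_j,s}}{\sum_j\zeta_{p_j,s}}.$$
Bounded overlap gives $|\nabla_Hu_s|(q)\le Cs^{-1}\sup_{B(q,Cs)}|u-u(q)|$, which proves (b). Finally, (b), (4.11) and the reverse Fatou lemma give the Poincaré inequality for Lipschitz functions. ∎

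## 5. The map

We construct a singular measure $\sigma$ in the variable $t$ that occurs both as a derivative along $\partial_t$ and as a derivative along $V=\partial_x+b\,\partial_y$.

**Lemma 5.1.** *Let $\beta,h\in C^\infty(\mathbb T^3)$ with $h>0$, and let $\varepsilon>0$. There are $G,\Psi\in C^\infty(\mathbb T^3)$ such that*
$$|G|+|\partial_tG|+|(\partial_x+\beta\partial_y)G|\le\varepsilon,\qquad|\partial_yG|\le h+\varepsilon.$$
*Outside a set of measure at most $\varepsilon$, they also satisfy $\Psi\in\{0,\pi\}$ and $|\partial_yG-h\cos\Psi|\le\varepsilon$.*

*Proof.* Divide $\mathbb T^3$ into small cubes $Z$, and choose constants $\beta_Z$ with $|\beta-\beta_Z|\,h\le\varepsilon/2$ on $Z$. Take smooth cutoffs $0\le\eta_Z\le1$, supported inside $Z$, such that $\sum\eta_Z=1$ outside a set of measure $\varepsilon/3$.

Take a smooth $1$-periodic function $\vartheta$ with $\vartheta(s+\frac12)=\pi-\vartheta(s)$, whose values lie in $\{0,\pi\}$ outside a proportion $\varepsilon/3$ of the period. Then $\cos\vartheta$ has a periodic primitive $S$. Put
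$$G=\sum_Z\frac{\eta_Zh}N\,S\big(N(y-\beta_Zx)\big),\qquad\Psi=\sum_Z\eta_Z\,\vartheta\big(N(y-\beta_Zx)\big).$$
On $Z$, both $G$ and $\partial_tG$ are $O(1/N)$, while
$$\partial_yG=\eta_Zh\cos\vartheta+O(1/N),\qquad(\partial_x+\beta\partial_y)G=(\beta-\beta_Z)\,\eta_Zh\cos\vartheta+O(1/N).$$
Take $N$ large. ∎

**The induction.** Divide the indices into blocks $\mathcal I_k=\{l:k^2\le l<(k+1)^2\}$, $k\ge1$. Put $a_k=2^{-k^2}$, $\varepsilon_k=4^{-k^2}$ and $\phi_0=1$.

At stage $k$, apply Lemma 5.1 with
$$\beta=\sum_{l<k^2}2^{-l}c_l,\qquad h=\frac{\phi_{k-1}(t)}{2a_k},\qquad\varepsilon=\varepsilon_k,$$
to obtain $G_k$ and $\Psi_k$. Set $\Phi_l=\Psi_k$ for all $l\in\mathcal I_k$, and choose these $\lambda_l$ successively so that (4.1) holds. Define
$$T_k(t)=\frac1{2a_k}\sum_{l\in\mathcal I_k}2^{-l}\cos\lambda_lt,\qquad\phi_k=\phi_{k-1}(1+T_k).$$
Then $|T_k|<1$ and $0<\phi_k\le2^k$, so the induction continues. This defines $b$, and Proposition 4.1 applies.

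Split $b=\beta+b'+b''$, where $b'$ is the sum over $\mathcal I_k$ and $b''$ is the tail. We have
$$|b'|\le2a_k,\qquad|b''|\le4^{-k}a_k,\qquad|\partial_yG_k|\le2^k/a_k.$$
Outside a set of measure $\varepsilon_k$ we have $b'=2a_kT_k\cos\Psi_k$ and $\cos^2\Psi_k=1$. There,
$$b'\,\partial_yG_k=\phi_{k-1}T_k+O(\varepsilon_k)=\phi_k-\phi_{k-1}+O(\varepsilon_k).$$
It follows that
$$\|G_k\|_\infty+\|\partial_tG_k\|_\infty\le2\varepsilon_k,\qquad\|VG_k\|_\infty\le C2^k,\qquad\|VG_k-(\phi_k-\phi_{k-1})\|_{L^1}\le C2^{-k}. \tag{5.1}$$

**The singular measure.** Since $\lambda_{l+1}\ge4\lambda_l$, the finite sums $\sum_le_l\lambda_l$ with $e_l\in\{0,\pm1\}$ are all distinct. Hence $\int\phi_k\,dt=1$, and each Fourier coefficient of $\phi_k$ is eventually constant. So $\phi_k\,dt$ converges weakly to a probability measure $\sigma$.

The functions $\gamma_k=\cos\lambda_{k^2}t$ have mean zero and are orthogonal for $dt$. Reading off Fourier coefficients gives
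$$\int\gamma_k\,d\sigma=\tfrac14,\qquad\int\gamma_j\gamma_k\,d\sigma=\tfrac1{16}\quad(j\ne k).$$
Thus $N^{-1}\sum_{k\le N}\gamma_k$ tends to $0$ in $L^2(dt)$ and to $\frac14$ in $L^2(\sigma)$. Passing to a subsequence that converges a.e. for both measures shows that $\sigma\perp dt$. Put $\Sigma=\sigma\otimes dz$ on $M$.

**Definition of $f$.** The frequencies of $\phi_k-\phi_{k-1}$ have modulus at least $\frac23\lambda_{k^2}$. The absolute values of its Fourier coefficients sum to at most $2^{k-1}$. So it has a periodic primitive $S_k$ with $|S_k|\le2^k\varepsilon_k$ and $|S_k'|\le2^k$. Define $f=(f_0,\dots,f_n):M\to\mathbb R^m$ by
$$f_0=\sum_kS_k(t),\qquad f_i=\sum_kG_k(t,x_i,y_i)\quad(1\le i\le n).$$
By (5.1), each $k$th term has supremum $O(2^k\varepsilon_k)$ and $d$-Lipschitz constant $O(2^k)$. Its $\theta$-Hölder seminorm is therefore $O(2^k\varepsilon_k^{1-\theta})$. This is summable for every $\theta<1$.

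**The upper bound in (1.2).** Let $u=\xi\cdot f$, and let $u_k$ be its smooth partial sums. By (5.1),
$$V_iu_k=\xi_i\phi_k+e_{k,i}\qquad(0\le i\le n), \tag{5.2}$$
where the $e_{k,i}$ converge in $L^1$ as $k\to\infty$ and are dominated by one function $e\in L^1$. Proposition 4.1(a) and lower semicontinuity give $u\in BV(M)$ and $|Du|\le C(|\xi|\Sigma+e\mu)$.

**The lower bound in (1.2).** Put $b^\circ(x,y)=\int_{\mathbb T}b\,dt$ and $H=\int_0^t(b-b^\circ)\,ds$. By (4.1), $b^\circ\in C^1(\mathbb T^2)$ and $H\in C^1(\mathbb T^3)$. Define
$$W_0=V_0,\qquad W_i=V_i-(\partial_yH)(t,x_i,y_i)\,V_0.$$
These continuous fields have continuous distributional divergences, namely $0$ and $(\partial_yb^\circ)(x_i,y_i)$. So the formula
$$\langle W_iv,\varphi\rangle=-\int v\,(W_i\varphi+\varphi\operatorname{div}W_i)\,d\mu\qquad(\varphi\in C^\infty(M))$$
defines a distribution that depends continuously on $v\in L^1$. It is the classical derivative when $v$ is smooth.

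For Lipschitz $v$, Proposition 4.1(b) gives $|\langle W_iv,\varphi\rangle|\le C\int|\varphi|\operatorname{lip}v\,d\mu$. By relaxation, $|W_iv|\le C|Dv|$ as measures for $v\in BV(M)$. Passing to the limit in (5.2) gives
$$(W_0u)^s=\xi_0\,\Sigma,\qquad(W_iu)^s=\big(\xi_i-\xi_0\,(\partial_yH)(t,x_i,y_i)\big)\Sigma.$$
Since $\partial_yH$ is bounded, $|\xi|\Sigma\le C|Du|^s$.

This proves (1.2) on $M$. In particular, the rank-one theorem already fails for a PI metric on $\mathbb T^3$ with Lebesgue measure.

## 6. Ahlfors regularity

Fix $Q>2n+1$. We glue copies of $M$ along level sets of $t$, following the idea of [13]. By the definition of $d$, the coordinate $t:M\to\mathbb T$ is $1$-Lipschitz. So are the curves $s\mapsto p+s\mathbf e$, where $\mathbf e$ is the unit vector in the $t$ direction.

**The space.** For $J\ge0$ put
$$e_J=J(Q-2n-1)+n\log_2\omega(2^{-J}).$$
This sequence grows by $Q-2n-1>0$ at each step, apart from additional drops of size $n$. By (4.1), the gaps between drops tend to infinity. Hence $E_J=\lfloor\max_{j\le J}e_j\rfloor$ has bounded increments and equals $e_J+O(1)$.

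Let $K_j$ be a set with $2^{E_j-E_{j-1}}$ elements. Give $K=\prod_{j\ge1}K_j$ the product $\mathbb P$ of the uniform probability measures. Let $D_j\subset\mathbb T$ consist of the odd multiples of $2^{-j}$, and put $\delta_j(p)=\operatorname{dist}(t(p),D_j)\le2^{-j}$. Since each $\delta_j$ is $1$-Lipschitz,
$$d_X\big((p,a),(q,a')\big)=\max\Big\{d(p,q),\ \sup_{j:\,a_j\ne a_j'}\big(\delta_j(p)+\delta_j(q)\big)\Big\}$$
is a continuous pseudometric on $M\times K$. Let $X$ be the metric quotient, with the image of $\mu\otimes\mathbb P$.

The space $X$ is compact, and each sheet $M\times\{a\}$ is isometric to $M$. Two sheets whose labels differ only in coordinate $j$ meet over $D_j$. The sheets whose labels differ from a fixed one in finitely many coordinates therefore have a connected dense union. So $X$ is connected.

**Volume.** Fix $(p,a)$ and a small $r=2^{-J}$. Let $S$ be the set of indices $j$ with $j\ge J$ or $\delta_j(p)<r$. It contains at most one $j<J$, because the sets $D_j$, $j<J$, are disjoint and their union is $2r$-separated. Put
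$$K'=\{a':a_j'=a_j\text{ for all }j\notin S\}.$$
Identifying balls with their preimages in $M\times K$, we have
$$B_X((p,a),r)\subset B(p,r)\times K',\qquad B(p,Ar)\times K'\subset B_X((p,a),(A+2)r)\quad(A\ge1). \tag{6.1}$$
Since $\mathbb P(K')\asymp2^{-e_J}$, Proposition 4.1 gives
$$\mu(B(p,r))\,\mathbb P(K')\asymp r^{2n+1}\omega(r)^n\,2^{-e_J}=r^Q.$$
Thus $X$ is Ahlfors $Q$-regular.

**The Poincaré inequality.** Let $u$ be Lipschitz on $X$ and $g=\operatorname{lip}u$. For $j\in S$ put $\ell_j=\min\{2^{-j},2r\}$. Then $\sum_{j\in S}\ell_j\le4r$, and $\delta_j\le\ell_j$ on $B(p,r)$. If $q\in B(p,r)$ and $a',a''\in K'$ differ only in coordinate $j$, travelling to $D_j$ and back gives
$$|u(q,a')-u(q,a'')|\le\int_{-\ell_j}^{\ell_j}\big(g(q+s\mathbf e,a')+g(q+s\mathbf e,a'')\big)\,ds.$$
Now take independent uniformly distributed $a',a''\in K'$, and change $a'$ into $a''$ one coordinate at a time. Every intermediate label is uniformly distributed in $K'$. By continuity of $u$,
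$$\big\langle|u(q,a')-u(q,a'')|\big\rangle_{B(p,r)\times K'\times K'}\le Cr\,\langle g\rangle_{B(p,3r)\times K'}.$$
Together with the Poincaré inequality on each sheet, this bounds the mean oscillation of $u$ on $B(p,r)\times K'$ by $Cr\langle g\rangle_{B(p,Cr)\times K'}$. By (6.1), the Poincaré inequality holds for small balls of $X$. As before, it then holds for all balls.

**The lifted map.** The projection $\pi:X\to M$ is $1$-Lipschitz, so $f\circ\pi$ has the required Hölder regularity.

Let $u=\xi\cdot f$. Restricting approximating sequences to sheets and using Fatou's lemma shows that $|D(u\circ\pi)|$ dominates the image of $|Du|\otimes\mathbb P$. Lifting approximating sequences from $M$ gives $|D(u\circ\pi)|(X)\le|Du|(M)$. The two measures are therefore equal. So (1.2) holds on $X$, with the image of $\Sigma\otimes\mathbb P$ in place of $\Sigma$. This proves Theorem C. ∎
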